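\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Profile decomposition]{A short proof of the Struwe--Solimini profile decomposition on manifolds with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sandeep and Tintarev showed that on a manifold $M$ of bounded geometry a weakly convergent sequence in $H^{1,2}(M)$ is, along a subsequence and up to an error vanishing in $L^{2^*}(M)$, the sum of its limit, a series of bubbles, and a series of terms escaping to infinity. We give a short self-contained proof. One elementary inequality locates all the concentrations, of both kinds, before any profile is taken. This removes the recursive extraction of profiles, the vanishing lemmas, and the appeal to the subcritical decomposition of Skrzypczak and Tintarev, which becomes a corollary.
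\end{abstract}

\maketitle

\section{Introduction}

If an embedding $E\hookrightarrow F$ of Banach spaces is not compact, then $u_k\rightharpoonup u$ in $E$ does not force $u_k-u$ to be small in $F$. This difference, considered modulo sequences that tend to zero in $F$, is the \emph{defect of compactness}. A \emph{profile decomposition} writes it as a sum of decoupled \emph{elementary concentrations}. Each of them is obtained by moving and rescaling a fixed function, its \emph{profile}.

We work with the space $H^{1,2}(M)$ of a Riemannian manifold $(M,g)$ of dimension $N\ge3$. It is the Hilbert space generated by $C_0^\infty(M)$ and the scalar product
\[
(u,v)=\int_M(du\cdot dv+uv)\,d\mu,
\]
where $\mu$ is the Riemannian measure. We write $\|\cdot\|$ for its norm, $\|\cdot\|_p$ for the $L^p$-norm, and $2^*=\frac{2N}{N-2}$.

Struwe \cite{Struwe} decomposed Palais--Smale sequences of functionals with critical growth into finitely many bubbles. Arbitrary bounded sequences in Sobolev spaces of $\R^N$ were treated by Solimini \cite{Solimini}, G\'erard \cite{Gerard} and Jaffard \cite{Jaffard}. Abstract versions for spaces with a group of isometries are in \cite{TF,SoliTi}. A manifold need not have such a group. Devillanova and Tintarev \cite{DevT} handled the critical embedding on compact manifolds. Skrzypczak and Tintarev \cite{SkrTi} handled the subcritical embeddings under bounded geometry, with profiles defined on \emph{manifolds at infinity}. The decomposition for $H^{1,2}(M)\hookrightarrow L^{2^*}(M)$ under bounded geometry, where both kinds of concentration occur, is due to Sandeep and Tintarev \cite[Theorem 4.2]{SaTi}. This is the theorem we reprove.

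The proof in \cite{SaTi} first applies the main theorem of \cite{SkrTi} and then removes bubbles from its remainder. In both stages nearly maximal profiles are extracted one at a time, and a vanishing lemma is applied to what is left. The decoupling of bubbles is checked by expanding transition maps between their charts.

We reverse the order of the argument. Cut $M$ into cells according to position and to the dyadic size of $|u_k|$. The $L^{2^*}$-norms of $u_k$ on the cells are square summable, uniformly in $k$. Since $2^*>2$, a bounded number of cells carries nearly all of $\int|u_k|^{2^*}$. Listing the cells by decreasing norm therefore gives all the centers and scales at once. We then take the weak limits of $u_k$ itself at these centers and scales. The remainder tends to zero by the theorem of Rellich and the inequality of H\"older, and decoupling reduces to the volume of the intersection of two balls. Besides textbook analysis we use only two standard properties of bounded geometry, stated in Section \ref{ss:bg}.

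Several ingredients are borrowed. Summing local Sobolev inequalities over a covering goes back to Lions \cite{Lions}, and its combination with dyadic truncation is used for the vanishing lemmas of \cite{TF,SaTi}. Those proofs retain only the largest cell, whereas we keep all of them. Ordering by size and then grouping by center and scale is how Jaffard \cite{Jaffard} and Bahouri, Cohen and Koch \cite{BCK} treat wavelet coefficients on $\R^N$. Lemma \ref{lem:loc} is an elementary substitute for their nonlinear approximation estimates. The language of frames follows \cite{IPS}. The manifolds at infinity and formula \eqref{eq:Tshift} come from \cite{SkrTi}, and we prove what we need about them. Thinning the sequence to make the series converge uniformly is an idea from \cite{Solimini,SoliTi}.

Section 2 contains the estimate that locates the concentrations. Section 3 collects the properties of a single concentration, treating both kinds together. The main result, Theorem \ref{thm:main}, is proved in Section 4. The Appendix states the geometric facts we use and constructs the manifolds at infinity.

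\section{Localization lemma}

Throughout, $M$ is a smooth, complete, connected Riemannian manifold of dimension $N\ge3$ with the following property.

\begin{defn}
$M$ has \emph{bounded geometry} if its injectivity radius $r(M)$ is positive, and its curvature tensor and each covariant derivative of that tensor are bounded.
\end{defn}

Geodesic balls are denoted by $B(x,t)$, and $\Omega_t=\{\xi\in\R^N:|\xi|<t\}$. For each $x\in M$ we fix normal coordinates $e_x:\Omega_{r(M)}\to B(x,r(M))$. We also fix radii $r,\rho\in(0,r(M)/8)$ and a function $\chi\in C_0^\infty(\Omega_r)$ equal to $1$ on $\Omega_{r/2}$. We put $\N_0=\N\cup\{0\}$ and
\[
q=2^*,\qquad \lambda=2^{\frac{N-2}{2}},\qquad\text{so that}\qquad \lambda^q=4\lambda^2=2^N .
\]

\begin{lem}[Localization lemma]\label{lem:loc}
Let $v\in H^{1,2}(M)$ and $\|v\|\le L$. There are pairs $(z_s,j_s)\in M\times\N_0$, $s\in\N$, such that for every $\nu\in\N$
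\begin{equation}\label{eq:loc}
|v|\le\sum_{s=1}^{\nu}\lambda^{j_s+1}\one_{B(z_s,2^{-j_s}\rho)}+h_\nu,
\qquad \|h_\nu\|_q\le C\nu^{-1/N},
\end{equation}
where $C$ depends only on $M$, $\rho$ and $L$.
\end{lem}

\begin{proof}
Step 1. Split $M$ into the sets $A_0=\{|v|\le\lambda\}$ and $A_j=\{\lambda^j<|v|\le\lambda^{j+1}\}$, $j\ge1$. Put
\[
\tau_0=|v|,\qquad \tau_j=\min(|v|,\lambda^j)-\min(|v|,\lambda^{j-1}),\quad j\ge1 .
\]
Then $|v|\le C\tau_j$ on $A_j$. For $j\ge1$ we have $|d\tau_j|=|dv|\one_{\{\lambda^{j-1}<|v|<\lambda^j\}}$ a.e. and $4^j\tau_j^2\le\lambda^{qj}\one_{\{\lambda^{j-1}<|v|\}}$. Summing a geometric series, we get
\begin{equation}\label{eq:layers}
\sum_{j\ge0}\big(|d\tau_j|^2+4^j\tau_j^2\big)\le 2|dv|^2+v^2+C|v|^q .
\end{equation}

Step 2. Let $Z_j$ be a maximal subset of $M$ with mutual distances at least $2^{-j}\rho$. The balls $B_{z,j}=B(z,2^{-j}\rho)$, $z\in Z_j$, cover $M$. By property (G2) in the Appendix, their multiplicity is bounded independently of $j$. Thus the \emph{cells} $A_j\cap B_{z,j}$, $j\in\N_0$, $z\in Z_j$, cover $M$. Let $a_{z,j}$ be the $L^q$-norm of $v$ on a cell. The local Sobolev inequality \eqref{eq:sob} gives
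\[
a_{z,j}^2\le C\|\tau_j\|^2_{L^q(B_{z,j})}\le C\int_{B_{z,j}}\big(|d\tau_j|^2+4^j\tau_j^2\big)\,d\mu .
\]
By \eqref{eq:layers} and the embedding $H^{1,2}(M)\hookrightarrow L^q(M)$,
\[
\sum_{j\ge0}\sum_{z\in Z_j}a_{z,j}^2\le C(L^2+L^q)=:K .
\]

Step 3. List distinct pairs $(z_s,j_s)$, including all those with $a_{z,j}>0$, so that $a_s=a_{z_s,j_s}$ is nonincreasing. Then $a_\nu^2\le K/\nu$. Let $h_\nu$ equal $0$ on the first $\nu$ cells and $|v|$ elsewhere. The first inequality in \eqref{eq:loc} holds, and
\[
\|h_\nu\|_q^q\le\sum_{s>\nu}a_s^q\le a_\nu^{q-2}K\le K^{q/2}\nu^{-q/N}.\qedhere
\]
\end{proof}

\section{Profiles and elementary concentrations}

We begin with decoupling, which involves only the sizes and the supports of functions.

\begin{defn}
A \emph{frame} is a sequence $\F=(y_k,j_k)_{k\in\N}$ in $M\times\N_0$. It \emph{carries} a sequence of functions $(f_k)$ if, for some $R$ and all $k$,
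\[
|f_k|\le R\lambda^{j_k}\one_{B(y_k,R2^{-j_k})}.
\]
Frames $(y_k,j_k)$ and $(y_k',j_k')$ are \emph{equivalent} if the quantity
\begin{equation}\label{eq:orth}
|j_k-j_k'|+(2^{j_k}+2^{j_k'})\,d(y_k,y_k')
\end{equation}
is bounded, and \emph{orthogonal} if it tends to infinity.
\end{defn}

By the triangle inequality, the first relation is an equivalence relation, and equivalent frames carry the same sequences.

\begin{lem}\label{lem:overlap}
If $(f_k)$ and $(f_k')$ are carried by orthogonal frames, then $\int_M|f_k'|^{q-1}|f_k|\,d\mu\to0$.
\end{lem}

\begin{proof}
Take the same $R$ for both sequences and let $m_k=|j_k-j_k'|$. By (G2) the integral is at most
\[
C\lambda^{(q-1)j_k'+j_k-q\max(j_k,j_k')}\le C\lambda^{-m_k}.
\]
It vanishes unless the two balls meet. If they meet, \eqref{eq:orth} is at most $m_k+4R\,2^{m_k}$. Hence $m_k\to\infty$ along such $k$.
\end{proof}

Profiles are taken in frames of two types. Each such frame comes with a manifold $X$, a Hilbert space $H$ in which $C_0^\infty(X)$ is dense, and linear maps $T_k:H\to H^{1,2}(M)$. It also comes with charts $e_{k,i}$ of $M$ and $\varphi_i$ of $X$, considered on Euclidean balls $D$. Functions cut off inside a chart are extended by zero.

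\smallskip
\noindent 1. A \emph{dilation frame} is a frame with $j_k\to\infty$. Here $X=\R^N$, and $H=\dot H^{1,2}(\R^N)=\{w\in L^q:\nabla w\in L^2\}$ with the norm $\|\nabla w\|_2$. There is one index $i=0$, with $e_{k,0}=e_{y_k}(2^{-j_k}\cdot)$ and $\varphi_0=\mathrm{id}$. The ball $D$ is any $\Omega_R$, and $k$ is taken so large that $D\subset\Omega_{2^{j_k}r}$. We set
\begin{equation}\label{eq:Tdil}
T_kw(x)=2^{j_k\frac{N-2}{2}}\,\chi(e_{y_k}^{-1}x)\,w(2^{j_k}e_{y_k}^{-1}x).
\end{equation}

\smallskip
\noindent 2. Let $Y\subset M$ and $\{\chi_y\}_{y\in Y}$ be the discretization and the partition of unity fixed in Section \ref{ss:bg}. A \emph{shift frame} has $j_k=0$ and $y_k\in Y$. It is supplied with enumerations $(y_{k,i})_i$ of $Y$ by distance from $y_k$ that generate a manifold at infinity $X$ with charts $\varphi_i$ (Proposition \ref{prop:infty}). Here $H=H^{1,2}(X)$, $e_{k,i}=e_{y_{k,i}}$ and $D=\Omega_\rho$. We set
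\begin{equation}\label{eq:Tshift}
T_kw=\sum_i\chi_{y_{k,i}}\;w\circ\varphi_i\circ e_{y_{k,i}}^{-1}.
\end{equation}
If the points $y_{k,i}$ do not depend on $k$, then $X=M$ and $T_k=\mathrm{id}$.

\smallskip
For a bounded sequence $(v_k)$ in $H^{1,2}(M)$ and a frame of either type, put $v_{k,i}=\lambda^{-j_k}v_k\circ e_{k,i}$. By (G1) and scaling,
\begin{equation}\label{eq:bound}
\|\nabla v_{k,i}\|_{L^2(D)}+\|v_{k,i}\|_{L^q(D)}\le C\|v_k\|,
\end{equation}
with $C$ independent of $k$, $i$ and $D$.

\begin{defn}
The sequence $(v_k)$ has the \emph{profile} $v\in H$ in the given frame if $v_{k,i}\rightharpoonup v\circ\varphi_i$ in $H^{1,2}(D)$ for all $i$ and $D$.
\end{defn}

By \eqref{eq:bound} and Rellich's theorem, it is equivalent to require convergence in $L^p(D)$, for any one $p\in[1,q)$.

\begin{lem}\label{lem:frame}
Let $\F$ be a dilation or shift frame, let $(v_k)$ be bounded in $H^{1,2}(M)$, and let $w\in H$.
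\begin{enumerate}
\item[(a)] Along a subsequence, $(v_k)$ has a profile.
\item[(b)] The maps $T_k$ are uniformly bounded, and $(T_kw)$ has the profile $w$. If $w\in C_0^\infty(X)$, then $\F$ carries $(T_kw)$.
\item[(c)] If $(v_k)$ has the profile $v$, then $(v_k,T_kw)\to(v,w)_H$. Also $\|T_kw\|_p\to\|w\|_{L^p(X)}$ for $p=q$, and in a shift frame for all $p\in[2,q]$.
\item[(d)] $(v_k)$ has the profile $0$ if and only if $\int_M|v_k|^{q-1}|f_k|\,d\mu\to0$ for every $(f_k)$ carried by $\F$. In that case the same holds for $f_k=T_kw$.
\item[(e)] $(T_kw)$ has the profile $0$ in every dilation or shift frame orthogonal to $\F$.
\end{enumerate}
\end{lem}

\begin{proof}
For shift frames we use the transition maps $\psi_{li,k}\to\psi_{li}$ and the cut-off functions $\theta_{k,i}\to\theta_i$ of Proposition \ref{prop:infty}.

(a) By \eqref{eq:bound} and a diagonal argument, we may assume that $v_{k,i}\rightharpoonup v^i$ in $H^{1,2}(D)$ for all $i$ and $D$. In a dilation frame, \eqref{eq:bound} gives $v^0\in H$. In a shift frame, $v_{k,i}=v_{k,l}\circ\psi_{li,k}$ on any compact subset of $\psi_{li}^{-1}(\Omega_\rho)$ for large $k$. Here $v_{k,l}\to v^l$ in $L^2$, and the maps $\psi_{li,k}$ are uniformly bi-Lipschitz and converge uniformly. Approximating $v^l$ in $L^2$ by continuous functions, we get $v^i=v^l\circ\psi_{li}$ on $\psi_{li}^{-1}(\Omega_\rho)$. So $v^i=v\circ\varphi_i$ for a single function $v$ on $X$. The balls $B(y,\rho)$, $y\in Y$, have bounded multiplicity, whence $\sum_i\|v^i\|^2_{H^{1,2}(\Omega_\rho)}\le C\sup_k\|v_k\|^2$. Thus $v\in H$ by Proposition \ref{prop:infty}.

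(b) In a dilation frame, the function $\lambda^{j_k}w(2^{j_k}\cdot)$ has the same $H$-norm as $w$, and this norm controls its norm in $H^{1,2}(\Omega_r)$. In a shift frame, bounded multiplicity gives $\|T_kw\|^2\le C\sum_i\|w\circ\varphi_i\|^2_{H^{1,2}(\Omega_\rho)}$, and \eqref{eq:normX} applies. In both cases $\|T_kw\|\le C\|w\|_H$.

By this bound, \eqref{eq:bound}, and the inequalities of Sobolev and H\"older, it suffices to prove all the remaining assertions of the lemma for $w\in C_0^\infty(X)$. We assume this from now on.

Clearly $|T_kw|\le C\lambda^{j_k}$, and the support of $T_kw$ lies in a ball $B(y_k,R2^{-j_k})$. For a shift frame the latter follows from \eqref{eq:trail}, since the support of $w$ meets finitely many charts. So $\F$ carries $(T_kw)$. Next,
\begin{equation}\label{eq:C1}
w_{k,i}:=\lambda^{-j_k}(T_kw)\circ e_{k,i}\to w\circ\varphi_i\quad\text{in the norm of }C^1(D).
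\end{equation}
Indeed, in a dilation frame the two sides coincide for large $k$. In a shift frame, for large $k$,
\[
w_{k,i}=\sum_{l\sim i}(\theta_{k,l}\cdot w\circ\varphi_l)\circ\psi_{li,k}
\to\sum_{l\sim i}(\theta_l\circ\psi_{li})\,w\circ\varphi_i=w\circ\varphi_i .
\]

(c) The metrics $g_{k,i}=4^{j_k}e_{k,i}^*g$ converge uniformly on $D$ to the metric of $X$ in the chart $\varphi_i$. For a dilation frame this follows from (G1), since $e_x^*g$ is Euclidean at the origin. In that case we take $D$ containing the support of $w$ and put $\theta_{k,0}=1$. For both types and large $k$,
\begin{align*}
(v_k,T_kw)&=\sum_i\int_D\theta_{k,i}\big(\langle dv_{k,i},dw_{k,i}\rangle_{g_{k,i}}+4^{-j_k}v_{k,i}w_{k,i}\big)\,d\mu_{g_{k,i}},\\
\|T_kw\|_p^p&=\sum_i\int_D\theta_{k,i}|w_{k,i}|^p\,d\mu_{g_{k,i}},
\end{align*}
with $p$ as in the statement. By \eqref{eq:trail}, only a fixed finite set of indices $i$ contributes. Now pass to the limit in each term, using \eqref{eq:C1}.

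(d) The profile is $0$ exactly when $v_{k,i}\to0$ in $L^{q-1}(D)$, that is, when
\[
\lambda^{j_k}\int_{e_{k,i}(D)}|v_k|^{q-1}\,d\mu\to0\quad\text{for all $i$ and $D$.}
\]
The sets $e_{k,i}(D)$ may be replaced here by the balls $B(y_k,R2^{-j_k})$, $R>0$. In a dilation frame they are these balls, and in a shift frame this follows from \eqref{eq:trail}. This proves the equivalence. The last assertion follows from (b).

(e) Combine (b), Lemma \ref{lem:overlap}, and (d) for the other frame.
\end{proof}

\section{Profile decomposition for $H^{1,2}(M)\hookrightarrow L^{2^*}(M)$}

\subsection{Main result}

A series $\sum_nW_k^{(n)}$ in $H^{1,2}(M)$ converges \emph{unconditionally and uniformly in $k$} if $\sup_k\|\sum_{n\in J}W_k^{(n)}\|\to0$ as $\min J\to\infty$, where $J$ runs over finite sets of indices.

\begin{thm}[Sandeep--Tintarev]\label{thm:main}
Let $M$ have bounded geometry and let $u_k\rightharpoonup u$ in $H^{1,2}(M)$. Along a subsequence, there are at most countably many shift frames $(\bar y_k^{(m)},0)$, with manifolds at infinity $M_\infty^{(m)}$, and dilation frames $(y_k^{*(n)},j_k^{(n)})$, as well as functions $\bar w^{(m)}\in H^{1,2}(M^{(m)}_\infty)$ and $w^{*(n)}\in\dot H^{1,2}(\R^N)$, with the following properties.

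\smallskip
\noindent{\rm(i)} Each sequence $(\bar y_k^{(m)})$ tends to infinity in $M$, and $d(\bar y_k^{(m)},\bar y_k^{(m')})\to\infty$ for $m\ne m'$. For $n\neq n'$,
\[
|j_k^{(n)}-j_k^{(n')}|+\big(2^{j_k^{(n)}}+2^{j_k^{(n')}}\big)\,d(y_k^{*(n)},y_k^{*(n')})\to\infty .
\]

\noindent{\rm(ii)} The functions $\bar w^{(m)}$ and $w^{*(n)}$ are the profiles of $(u_k)$ in these frames, and
\[
2^{-j_k^{(n)}\frac{N-2}{2}}\,u_k\circ e_{y_k^{*(n)}}(2^{-j_k^{(n)}}\cdot)\to w^{*(n)}\quad\text{a.e. in }\R^N .
\]

\noindent{\rm(iii)} Let $\bar W_k^{(m)}$ and $W_k^{*(n)}$ be obtained from these profiles by \eqref{eq:Tshift} and \eqref{eq:Tdil}, respectively. Then
\begin{equation}\label{eq:rem}
\omega_k:=u_k-u-\sum_m\bar W_k^{(m)}-\sum_nW_k^{*(n)}\to0\quad\text{in }L^{2^*}(M),
\end{equation}
and both series converge in $H^{1,2}(M)$ unconditionally and uniformly in $k$.

\smallskip
\noindent{\rm(iv)} The norms split as follows:
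\begin{align}
\|u_k\|^2&=\|u\|^2+\sum_m\|\bar w^{(m)}\|^2_{H^{1,2}(M_\infty^{(m)})}+\sum_n\|\nabla w^{*(n)}\|_2^2+\|\omega_k\|^2+o(1),\label{eq:energy}\\
\|u_k\|_{2^*}^{2^*}&\to\|u\|_{2^*}^{2^*}+\sum_m\|\bar w^{(m)}\|^{2^*}_{L^{2^*}(M_\infty^{(m)})}+\sum_n\|w^{*(n)}\|^{2^*}_{L^{2^*}(\R^N)}.\label{eq:mass}
\end{align}
\end{thm}

Dropping $\|\omega_k\|^2$ from \eqref{eq:energy} gives the energy inequality stated in \cite{SaTi}.

\begin{proof}
1. \emph{The frames.} Apply Lemma \ref{lem:loc} to each $u_k$. As $k$ varies, the $s$-th pair forms a frame $\G^{(s)}$. Thus, for all $k$ and $\nu$,
\begin{equation}\label{eq:dom}
|u_k|\le\sum_{s=1}^\nu f_k^{(s)}+h_{k,\nu},\qquad\|h_{k,\nu}\|_q\le C\nu^{-1/N},
\end{equation}
where $\G^{(s)}$ carries $(f_k^{(s)})$. Add a shift frame $\G^{(0)}$ that does not depend on $k$.

On a diagonal subsequence, any two of these frames are equivalent or orthogonal, and in each of them $j_k$ is bounded or tends to infinity. Keep the first frame of each equivalence class. If a retained frame other than $\G^{(0)}$ has bounded $j_k$, replace it by an equivalent frame $(y_k,0)$ with $y_k\in Y$. By Proposition \ref{prop:infty} and Lemma \ref{lem:frame}(a), on a further diagonal subsequence all the retained frames are dilation or shift frames, and $(u_k)$ has a profile in each. The convergence to each profile holds locally in $L^2$, so we may also assume that it holds almost everywhere.

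Number the retained frames, of both types, as $\F^{(0)}=\G^{(0)},\F^{(1)},\dots$. They are pairwise orthogonal, and each $(f_k^{(s)})$ is carried by one of them. In particular, (i) and (ii) hold. Let $w^{(n)}$ be the profile of $(u_k)$ in $\F^{(n)}$, let $E_n$ be its squared Hilbert norm, and put $W_k^{(n)}=T_k^{(n)}w^{(n)}$. Note that $W_k^{(0)}=u$.

\smallskip
2. \emph{Energy.} By Lemma \ref{lem:frame}(b),(e), the profile of $(W_k^{(m)})$ in $\F^{(n)}$ is $w^{(n)}$ if $m=n$ and $0$ otherwise. Lemma \ref{lem:frame}(c) then gives
\[
(u_k,W_k^{(n)})\to E_n,\qquad (W_k^{(m)},W_k^{(n)})\to\delta_{mn}E_n .
\]
Applied in $\F^{(0)}$, it also gives $W_k^{(n)}\rightharpoonup0$ in $H^{1,2}(M)$ for $n\ge1$. Expanding the square, we find for every finite set $J$ that
\begin{equation}\label{eq:pyth}
\|u_k\|^2=\sum_{n\in J}E_n+\Big\|u_k-\sum_{n\in J}W_k^{(n)}\Big\|^2+o(1).
\end{equation}
In particular, $\sum_nE_n<\infty$.

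\smallskip
3. \emph{Convergence of the series.} We may assume that there are infinitely many frames. By Step 2 we can choose $1=k_0<k_1<\dots$ so that, for $n\ge1$ and $k\ge k_n$,
\[
\|W_k^{(n)}\|^2\le E_n+2^{-n},\qquad |(W_k^{(n)},W_{k'}^{(m)})|\le\frac{2^{-n}}{n}
\]
whenever $m<n$ and either $k'=k$ or $k'\le k_{n-1}$. These bounds apply to $k=k_{\max(l,n)}$ and $k'=k_{\max(l,m)}$, for any $l\in\N$. So for every finite $J\subset\N$ and every $l$,
\[
\Big\|\sum_{n\in J}W^{(n)}_{k_{\max(l,n)}}\Big\|^2\le\sum_{n\in J}(E_n+3\cdot2^{-n}).
\]
Pass to the subsequence $(u_{k_l})_l$. As the $l$-th term of $\F^{(n)}$ take its former term number $k_{\max(l,n)}$, together with its enumeration of $Y$ in the case of a shift frame. This differs from restricting $\F^{(n)}$ to the subsequence only for $l<n$, so nothing in Steps 1 and 2 is affected.

We rename $l$ as $k$. The series $\sum_nW_k^{(n)}$ and all its subseries now converge unconditionally and uniformly in $k$. Hence \eqref{eq:pyth} extends to infinite sets $J$, which proves \eqref{eq:energy}.

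\smallskip
4. \emph{The remainder.} By Steps 2 and 3, the sequence $\omega_k=u_k-\sum_{n\ge0}W_k^{(n)}$ is bounded in $H^{1,2}(M)$ and has the profile $0$ in every $\F^{(n)}$. By \eqref{eq:dom},
\[
|\omega_k|\le\sum_{s\le\nu}f_k^{(s)}+\sum_{n\le\nu}|W_k^{(n)}|+h_{k,\nu}+\Big|\sum_{n>\nu}W_k^{(n)}\Big| .
\]
Multiply by $|\omega_k|^{q-1}$ and integrate. The two finite sums contribute $o(1)$ by Lemma \ref{lem:frame}(d). H\"older's inequality for the other two terms gives
\[
\limsup_{k\to\infty}\|\omega_k\|_q^q\le C\nu^{-1/N}+C\sup_k\Big\|\sum_{n>\nu}W_k^{(n)}\Big\| .
\]
Letting $\nu\to\infty$ proves \eqref{eq:rem}.

\smallskip
5. \emph{The critical norm.} As in \cite{Gerard}, we use the inequality
\[
\Big|\,\Big|\sum_{n\le\nu}a_n\Big|^q-\sum_{n\le\nu}|a_n|^q\Big|\le C_\nu\sum_{m,n\le\nu,\ m\ne n}|a_m|^{q-1}|a_n|,
\]
which follows from the mean value theorem on singling out the largest $|a_m|$. Take $a_n=W_k^{(n)}$. The integral of the right-hand side tends to zero by Lemma \ref{lem:frame}(d),(e). Hence $\|\sum_{n\le\nu}W_k^{(n)}\|_q^q\to\sum_{n\le\nu}\|w^{(n)}\|_q^q$ by Lemma \ref{lem:frame}(c). Now \eqref{eq:mass} follows from Step 3 and \eqref{eq:rem}.
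\end{proof}

\subsection{The subcritical case}

In \cite{SaTi} the terms $\bar W_k^{(m)}$ are required to form the subcritical decomposition of \cite{SkrTi}. The terms found above do so.

\begin{cor}
In Theorem \ref{thm:main}, let $v_k=u_k-u-\sum_m\bar W_k^{(m)}$ and $p\in(2,2^*)$. Then $v_k\to0$ in $L^p(M)$, and
\begin{align*}
\|u_k\|^2&=\|u\|^2+\sum_m\|\bar w^{(m)}\|^2_{H^{1,2}(M_\infty^{(m)})}+\|v_k\|^2+o(1),\\
\|u_k\|_p^p&\to\|u\|_p^p+\sum_m\|\bar w^{(m)}\|^p_{L^p(M_\infty^{(m)})}.
\end{align*}
\end{cor}

\begin{proof}
A sequence carried by a dilation frame has $L^2$-norm $O(2^{-j_k})$. By density and uniform convergence, $\sum_nW_k^{*(n)}\to0$ in $L^2$. So both terms of $v_k=\omega_k+\sum_nW_k^{*(n)}$ are bounded in $L^2$ and in $L^q$, and each tends to zero in one of these spaces. Hence $v_k\to0$ in $L^p$.

The first identity is \eqref{eq:pyth}, with $J$ the set of indices of the shift frames. For the second, uniform convergence and density reduce the computation of $\lim\|u_k-v_k\|_p$ to the case of finitely many profiles of class $C_0^\infty$. The corresponding terms have disjoint supports for large $k$, and Lemma \ref{lem:frame}(c) applies.
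\end{proof}

\begin{rem}
Both series in \cite{SaTi} are indexed by $\N$, with zero profiles allowed. To obtain this form, fix $o\in M$ and add in Step 1 the frames $(o,nk)_k$, $n\in\N$. If $M$ is not compact, add also frames $(x_k^{(n)},0)_k$ with $d(o,x_k^{(n)})=nk$. There are then infinitely many equivalence classes of each type. If $M$ is compact, there are no terms $\bar W_k^{(m)}$. The cut-off factors in \eqref{eq:Tshift}, printed as $\chi\circ e_y^{-1}$ in \cite{SaTi}, form a partition of unity, as in the theorem of \cite{SkrTi} quoted there.
\end{rem}

\section{Appendix}

\subsection{Bounded geometry and coverings}\label{ss:bg}

We use two standard facts. For the first see \cite{Eich} and \cite[Appendix 1]{Shubin}. The second is a consequence of Bishop--Gromov volume comparison, see \cite[Chapter 1]{Hebey}.

\smallskip
\noindent(G1) Let $a<r(M)$. The metrics $e_x^*g$ on $\Omega_a$ are uniformly equivalent to the Euclidean metric. The derivatives of any given order of their coefficients, and of the transition maps $e_y^{-1}\circ e_x$ between these charts, are bounded uniformly in $x,y\in M$.

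\smallskip
\noindent(G2) For every $R>0$ there is $C_R$ such that, for $0<t\le R$, any ball of radius $Rt$ has measure at most $C_Rt^N$ and contains at most $C_R$ points with mutual distances at least $t$.

\smallskip
By (G1) and the rescaled Sobolev inequality of the Euclidean unit ball,
\begin{equation}\label{eq:sob}
\|f\|^2_{L^q(B(x,t))}\le C\int_{B(x,t)}\big(|df|^2+t^{-2}f^2\big)\,d\mu,\qquad x\in M,\ 0<t\le\rho .
\end{equation}
Also, $d(e_x\xi,e_x\eta)$ is uniformly comparable to $|\xi-\eta|$ for $\xi,\eta\in\Omega_{4\rho}$, because a minimizing geodesic between these two points stays in $B(x,8\rho)$.

Fix a \emph{discretization} $Y\subset M$. This is a set with mutual distances at least $\rho/2$ such that the balls $B(y,\hat\rho)$, $y\in Y$, cover $M$ for some $\hat\rho<\rho$. Any maximal set with the first property will do. By (G2), the balls $B(y,\rho)$ have bounded multiplicity. Summing \eqref{eq:sob} over them gives the embedding $H^{1,2}(M)\hookrightarrow L^q(M)$.

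Fix also a partition of unity $\{\chi_y\}_{y\in Y}$ subordinate to these balls, such that the functions $\chi_y\circ e_y$ are supported in one compact subset of $\Omega_\rho$ and have uniformly bounded derivatives of each order. For example, take $\chi_y=\zeta\circ e_y^{-1}/\sum_{z\in Y}\zeta\circ e_z^{-1}$, where $0\le\zeta\in C_0^\infty(\Omega_\rho)$ equals $1$ on $\Omega_{\hat\rho}$.

\subsection{Manifolds at infinity}

Let $(y_k)$ be a sequence in $Y$. For each $k$, enumerate $Y$ as $y_{k,0}=y_k,y_{k,1},\dots$ by nondecreasing distance from $y_k$. In \cite{SkrTi} this is called a \emph{trailing system}. For all $k$ and $R$,
\begin{equation}\label{eq:trail}
d(y_{k,i},y_k)\le2\rho i,\qquad\text{and}\qquad d(y_{k,i},y_k)>R\ \text{ for } i\ge i(R),
\end{equation}
with $i(R)$ independent of $k$. The second statement follows from (G2). The first follows by induction: since $M$ is connected, one of the balls $B(y_{k,l},\rho)$ with $l\le i$ meets one with $l>i$, if there are any.

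Write $e_{k,i}=e_{y_{k,i}}$, and let $\theta_{k,i}=\chi_{y_{k,i}}\circ e_{k,i}$, extended by zero to $\R^N$. The manifold in the next statement is the \emph{manifold at infinity} of \cite{SkrTi,SaTi}. We realize it as a metric quotient, as is usual for Gromov--Hausdorff limits, so that no gluing theorem is needed.

\begin{prop}\label{prop:infty}
Along a subsequence, there is a Riemannian manifold $X$ with a locally finite atlas $\varphi_i:\Omega_\rho\to X$ that has the following properties, all limits being in $C^\infty$. Its transition maps $\varphi_l^{-1}\circ\varphi_i$ are given by the limits $\psi_{li}$ of $\psi_{li,k}=e_{k,l}^{-1}\circ e_{k,i}$. Its metric in the chart $\varphi_i$ is $\lim_ke_{k,i}^*g$. The limits $\theta_i=\lim_k\theta_{k,i}$ define a partition of unity $\{\theta_i\circ\varphi_i^{-1}\}$ on $X$. Finally, $H^{1,2}(X)$ consists of all functions $w$ for which the sum
\begin{equation}\label{eq:normX}
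\sum_i\|w\circ\varphi_i\|^2_{H^{1,2}(\Omega_\rho)}
\end{equation}
is finite, and this sum is comparable to $\|w\|^2_{H^{1,2}(X)}$. In particular, $H^{1,2}(X)\hookrightarrow L^q(X)$.
\end{prop}

\begin{proof}
By \eqref{eq:trail}, (G1), the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that $e_{k,i}^*g$ and $\theta_{k,i}$ converge on $\Omega_\rho$ uniformly with all derivatives, and that the limits
\[
\delta\big((i,\xi),(l,\eta)\big)=\lim_kd(e_{k,i}\xi,e_{k,l}\eta),\qquad\xi,\eta\in\Omega_\rho,
\]
exist for all $i,l$. Write $l\sim i$ if $\lim_kd(y_{k,i},y_{k,l})<3\rho$. In that case $\psi_{li,k}$ maps $\Omega_\rho$ into $\Omega_{4\rho}$ for large $k$, and we may assume that it too converges uniformly with all derivatives. By (G2), the number of indices $l\sim i$ is bounded independently of $i$. By \eqref{eq:trail}, for fixed $i$ and large $k$ the ball $B(y_{k,i},\rho)$ meets $B(y_{k,l},\rho)$ only if $l\sim i$.

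The function $\delta$ is a pseudometric on the set of pairs $(i,\xi)$. Let $X$ be the associated metric space, and let $\varphi_i(\xi)$ be the class of $(i,\xi)$. If $l\sim i$, then $\delta(\varphi_i\xi,\varphi_l\eta)$ is comparable to $|\psi_{li}(\xi)-\eta|$, and equal to it when $\eta=0$. Otherwise $\delta(\varphi_i\xi,\varphi_l\eta)\ge\rho$. Hence $\varphi_l$ is a homeomorphism of $\Omega_\rho$ onto the open ball of radius $\rho$ about $\varphi_l(0)$, and $\varphi_l^{-1}\circ\varphi_i$ is the restriction of $\psi_{li}$ to $\psi_{li}^{-1}(\Omega_\rho)$. So $X$ is a smooth manifold, and each chart meets a bounded number of others. Passing to the limit in
\[
e_{k,i}^*g=\psi_{li,k}^*(e_{k,l}^*g),\qquad\sum_{l\sim i}\theta_{k,l}\circ\psi_{li,k}=1
\]
shows that the limit metrics agree on overlaps and that the functions $\theta_i\circ\varphi_i^{-1}$ sum to $1$.

The limits inherit the uniform bounds on $e_{k,i}^*g$ and $\theta_{k,i}$. Since the atlas has bounded multiplicity, \eqref{eq:normX} is comparable to $\int_X(|dw|^2+w^2)$. If it is finite, then the series $w=\sum_i(\theta_i\circ\varphi_i^{-1})w$ converges in the corresponding norm, and each term can be mollified in its chart. Thus $w$ lies in the closure of $C_0^\infty(X)$. The embedding follows by summing the Sobolev inequalities of the charts.
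\end{proof}

\end{document}
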